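# Pairwise Alignment in Active Ising Models: An Exact Solution and the Suppression of Flocking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the collisional Active Ising Model, whose self-propelled particles reverse at random (rate $\gamma$), align in pairs (rate $\lambda$) and follow a majority of two (rate $\tau$). Scandolo, Pausch and Cates found that $\lambda$ drops out of the deterministic hydrodynamics when all three rates scale as $L^{-2}$ in a system of linear size $L$. We remove the restriction on $\lambda$. In every dimension $d\ge2$ we prove a hydrodynamic limit for arbitrarily fast pair collisions, in which $\tau$ is multiplied by a survival probability of three random walkers. Pairwise alignment therefore raises the flocking threshold, and in two dimensions any fixed $\lambda>0$ eliminates the ordered hydrodynamic solutions. For $\tau=0$ we need no scaling at all. We find the stationary magnetisation variance and structure factors exactly, for every size, density, dimension, propulsion strength and choice of rates. The solution excludes flocking at any fixed noise, uniformly in $\lambda$, and gives a sharp criterion for order in a finite system. In $d\ge3$ we also obtain the full limiting distribution of the order parameter across the finite-size transition.

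**Keywords:** Active Ising Model, Flocking, Hydrodynamic Limit, Voter Model, Exact Solution

## 1 Introduction

Self-propelled particles that imitate their neighbours can settle on a common direction of motion [1]. The Active Ising Model (AIM) of Solon and Tailleur [2] reduces this phenomenon to lattice particles whose spin selects one of two directions. The simplest way to imitate is pairwise: when two particles meet, one adopts the direction of the other. This is the rule of the voter model, and it has been inferred from experiments on small schools of fish [3]. Here we ask what it does in a large system.

Chatterjee and Goldenfeld [4] argued, from simulations and coarse-grained equations in one dimension, that polar order requires three-body collisions. A similar conclusion was reached in [5]. Scandolo, Pausch and Cates [6] then used Doi-Peliti field theory to treat an AIM with one-, two- and three-body flips, which they call AIM2. Taking the rates $\gamma,\lambda,\tau$ of order $L^{-2}$ and the hopping bias of order $L^{-1}$, they obtained hydrodynamic equations with the aligning force

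$$F(m,\rho)=m\Big(\gamma+\tau\,\frac{m^2-\rho^2}{8}\Big).\tag{1}$$

They concluded that there is no flocking at $\tau=0$, and that the threshold density $\rho_c=(8\gamma/\tau)^{1/2}$ does not depend on $\lambda$.

In this scaling, as in the exact hydrodynamics of [7], reactions are too rare to build local correlations. Finite $\lambda$ is therefore left open. The answer is not obvious: simulations of a related off-lattice model report that motion lets pairwise copying sustain order [8], while the analytical theories of noise-induced order in [3,9,10] concern well-mixed populations. Subsequent work on the field theory of [6] has addressed the critical point at zero propulsion [11], which we do not consider.

We strengthen the first conclusion of [6] and find the exact limits of the second. Without three-body collisions, flocking is absent for all fixed microscopic parameters with $\gamma>0$. With them, Eq. (1) holds precisely when $\lambda\to0$ in $d\ge3$, or $\lambda\log L\to0$ in $d=2$. Beyond that range pair collisions oppose flocking, by an amount that we determine.

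Several of our tools have precedents in passive systems. For immobile voters in $d\ge3$, Cox, Durrett and Perkins [12] showed that fast copying weights slow reactions by coalescence probabilities. The cubic logarithm in $d=2$ is familiar from [13,14]. Closed moment equations of the kind used below occur in population genetics [15], in consistent particle systems [16] and in symbiotic branching [17]. The reduction of voter dynamics on a large torus to a well-mixed model goes back to Cox [18]. The new difficulty in an AIM is that spins steer particles. The density is then coupled to the magnetisation, and the usual duality with coalescing walks is lost.

Sec. 2 defines the model, and Sec. 3 identifies the symmetry on which our results rest. Sec. 4 treats the hydrodynamic limit and Sec. 5 solves the purely pairwise model. We conclude in Sec. 6. The longer estimates are in the Appendices.

## 2 The collisional Active Ising Model

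### 2.1 Hopping and flipping

There are $N$ particles on the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge3$ and volume $V=L^d$. Particle $j$ has state $Z_j=(X_j,s_j)$, where $X_j$ is its position and $s_j=\pm1$ its spin. The occupation numbers $n_x^\pm$ are unrestricted. We write $\rho_x=n_x^++n_x^-$, $m_x=n_x^+-n_x^-$ and $M=\sum_xm_x$.

Let $e$ be the unit vector along the first axis. A particle of spin $s$ hops by $\pm e$ at rate $D(1\pm s\epsilon)$, where $D>0$ and $0\le\epsilon\le1$. It hops to each other neighbour at rate $D$. Spins change through three processes:

1. Each particle flips at rate $\gamma$.
2. For each ordered pair of particles on one site, the first copies the second at rate $\lambda$.
3. Each particle flips at rate $\tau$ for every unordered pair of particles on its site whose spins are both opposite to its own.

The total rate of $(n^+,n^-)\to(n^++1,n^--1)$ on a site is thus

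$$\gamma n^-+\lambda n^+n^-+\tfrac{\tau}{2}n^+(n^+-1)n^-,$$

and symmetrically for the opposite flip. These are the AIM2 rates of [6].

### 2.2 Evolution of observables

Let $\mathcal L$ be the adjoint of the Master Equation operator, so that $\partial_t\mathbb E[f]=\mathbb E[\mathcal Lf]$. The hopping of a particle with spin $s$ acts as $D\Delta+D\epsilon s\nabla$. Here $\Delta$ is the lattice Laplacian and $\nabla f(x)=f(x+e)-f(x-e)$.

We denote the kernel of $e^{tD\Delta}$ on $\Lambda$ by $P_t(x)$. We use the local central limit theorem and the standard bounds [19]

$$\begin{gathered}\|P_t(\cdot+z)-P_t\|_1\le C|z|\,t^{-1/2},\\ c(1+t)^{-d/2}\le P_t(0)=\|P_t\|_\infty\le C\big[(1+t)^{-d/2}+V^{-1}\big].\end{gathered}\tag{2}$$

Positive constants $c,C$ never depend on $L$. In the proof of Theorem 1 they do not depend on $\lambda$ either.

## 3 A symmetry of the Doi-Peliti action

In the field theory of [6], with creation fields $\phi^*,\psi^*$ and annihilation fields $\phi,\psi$, pair collisions contribute $-\lambda(\phi^*-\psi^*)^2\phi\psi$ to the action. Hopping and random flips also involve only differences of creation fields. At $\tau=0$ the bulk action is therefore unchanged when the same constant is added to $\phi^*$ and $\psi^*$, whatever the bias. The Doi shift then produces no cubic vertex, which suggests that the equations for correlation functions close.

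We prove this directly. For a function $f$ of $\nu$ particle states, define the normal-ordered observable

$$[\![f]\!]=\sum_{j_1,\dots,j_\nu\ \text{distinct}}f(Z_{j_1},\dots,Z_{j_\nu}).$$

Let $\mathcal L^{(\nu)}$ be the generator of $\nu$ labelled particles on their own. Then, for $\tau=0$ and any $\gamma,\lambda,\epsilon$,

$$\mathcal L[\![f]\!]=[\![\mathcal L^{(\nu)}f]\!].\tag{3}$$

Indeed, the only terms missing from the right side are those in which some $j_a$ copies a particle $l$ outside the tuple. They sum to

$$\lambda\sum_{a=1}^\nu\ \sum_{j_1,\dots,j_\nu,l\ \text{distinct}}\mathbf 1\{X_l=X_{j_a}\}\big[f(\dots,Z_l,\dots)-f(\dots,Z_{j_a},\dots)\big].$$

This vanishes because the summand is odd under $j_a\leftrightarrow l$.

## 4 The hydrodynamic limit

### 4.1 Preliminaries

Fix $D>0$ and $v,\tilde\gamma,\tilde\tau\ge0$, and set

$$\epsilon=\frac{v}{2DL},\qquad\gamma=\frac{\tilde\gamma}{L^2},\qquad\tau=\frac{\tilde\tau}{L^2},\qquad t=L^2\tilde t.\tag{4}$$

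This is the diffusive scaling of [6], except that $\lambda=\lambda_L\ge0$ is now arbitrary. Initially the $n_x^\pm$ are independent Poisson variables with means $\rho^\pm_0(x/L)$, where $\rho_0^\pm$ are continuous on the unit torus.

Let $\xi=(\xi_1,\xi_2,\xi_3)$ be independent unbiased walkers on $\Lambda$, each with generator $D\Delta$, started on one site. Define their total collision time and survival probability by

$$\ell(t)=\sum_{i<j}\int_0^t\mathbf 1\{\xi_i(r)=\xi_j(r)\}\,dr,\qquad p_L=\mathbb E\,e^{-2\lambda_L\ell(L^2)}.$$

We also write $\omega_k=2D\sum_{a=1}^d(1-\cos k_a)$, and $\int_k$ for $\int_{[-\pi,\pi]^d}d^dk/(2\pi)^d$.

### 4.2 Hydrodynamics at arbitrary two-body rate

**Theorem 1.** *Let $d\ge2$ and suppose that $p_L\to p$. For every continuous $\varphi$, the averages $V^{-1}\sum_x\varphi(x/L)\rho_x$ and $V^{-1}\sum_x\varphi(x/L)m_x$ converge to $\int\varphi\rho$ and $\int\varphi m$. The convergence is in probability, uniformly on any interval $0\le\tilde t\le T$. Here $(\rho,m)$ is the unique bounded weak solution, with initial data $\rho_0^+\pm\rho_0^-$, of*

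$$\begin{aligned}\partial_{\tilde t}\rho&=D\Delta\rho-v\,\partial_1m,\\ \partial_{\tilde t}m&=D\Delta m-v\,\partial_1\rho-2m\Big(\tilde\gamma+p\,\tilde\tau\,\frac{m^2-\rho^2}{8}\Big),\end{aligned}\tag{5}$$

*where $\Delta$ is the continuum Laplacian. The factor $p$ takes the following values.*

*(a) If $d\ge3$ and $\lambda_L\to\lambda\in[0,\infty]$, then $p=\mathbb E\,e^{-2\lambda\ell_\infty}$, where $\ell_\infty$ is the collision time over $[0,\infty)$ on $\mathbb Z^d$. This decreases strictly from $1$ to $0$ as $\lambda$ grows. With $G_0=\int_k\omega_k^{-1}$,*

$$e^{-3\lambda G_0}\le p\le\frac1{1+3\lambda G_0}.\tag{6}$$

*(b) If $d=2$ and $\lambda_L\log L\to\kappa\in[0,\infty]$, then*

$$p=\Big(1+\frac{\kappa}{2\pi D}\Big)^{-3}.\tag{7}$$

Since $p_L\in[0,1]$, every sequence $\lambda_L$ has a subsequence to which the theorem applies. It therefore lists all possible limits under (4).

The proof uses two estimates, derived in Appendix A. First, there is a constant $K$ such that, for all $\nu$, all sites $x_1,\dots,x_\nu$ and all $t\le(T+1)L^2$,

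$$\mathbb E\sum_{j_1,\dots,j_\nu\ \text{distinct}}\ \prod_{a=1}^\nu\mathbf 1\{X_{j_a}(t)=x_a\}\le K^\nu.\tag{8}$$

In particular, every mixed moment of occupation numbers is bounded. Second,

$$\lambda\int_0^{TL^2}\mathbb E\sum_xn_x^+n_x^-\,dt=o(V^2),\tag{9}$$

which ensures that the noise from pair collisions vanishes in the limit. Both estimates are uniform in $\lambda$.

### 4.3 Renormalisation of the three-body term

The only nonlinear term in $\mathcal Lm_x$ is $\tau n_x^+n_x^-(n_x^+-n_x^-)$. For smooth $\varphi$ we must therefore find the time average of

$$H=\frac1V\sum_x\varphi(x/L)\,n_x^+n_x^-(n_x^+-n_x^-).$$

Fix $0<\delta<1$ and put $t_\delta=\delta L^2$. Define the smoothed fields $\rho^\delta=P_{t_\delta}*\rho$ and $m^\delta=P_{t_\delta}*m$, and let

$$H^\delta=\frac1{4V}\sum_x\varphi(x/L)\,m_x^\delta\big[(\rho_x^\delta)^2-(m_x^\delta)^2\big].$$

We show that, for $\tilde t\le T$,

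$$\limsup_{L\to\infty}\ \mathbb E\,\Big|L^{-2}\int_0^{\tilde tL^2}\big(H(t)-pH^\delta(t)\big)\,dt\Big|\le C\sqrt\delta.\tag{10}$$

Local Poisson statistics would give this relation with $p=1$.

**The three-particle problem.** Set

$$W(s)=\tfrac1{12}(s_1+s_2+s_3)-\tfrac14s_1s_2s_3.$$

This vanishes on unanimous triples. On the others it is one third of the majority spin. Hence $H=V^{-1}[\![u_0]\!]$, where $u_0(\mathbf x,s)=\varphi(x_1/L)\mathbf 1\{x_1=x_2=x_3\}W(s)$.

Start the walkers $\xi$ at $y$. Give each pair a clock that rings at rate $2\lambda$ while the two walkers coincide. Let $\sigma$ be the time of the first ring, and let $b$ label the walker not involved in it. The walkers keep moving independently after $\sigma$. Note that $p_L=\mathbb P(\sigma>L^2)$. Define

$$u_r(\mathbf x,s)=\frac14\sum_y\varphi(y/L)\,\mathbb E_y\Big[\mathbf 1\{\xi(r)=\mathbf x\}\Big(\frac{s_1+s_2+s_3}3-s_1s_2s_3\mathbf 1\{\sigma>r\}-s_b\mathbf 1\{\sigma\le r\}\Big)\Big].\tag{11}$$

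We claim that $\partial_ru_r=\mathcal Au_r$, where $\mathcal A$ is $\mathcal L^{(3)}$ at $\epsilon=\gamma=\tau=0$.

The part of $u_r$ linear in the spins has the form $\sum_if_i(\mathbf x)s_i$. By permutation symmetry $f_i=f_j$ whenever $x_i=x_j$, so the copying generator annihilates this part. On the cubic part, copying within a coinciding pair $(i,j)$ sends $s_1s_2s_3$ to $2\lambda(s_l-s_1s_2s_3)$, where $l$ is the third label. This is exactly the transfer of probability from $\{\sigma>r\}$ to $\{\sigma\le r,\,b=l\}$ in (11). The hopping terms agree because $\Delta$ is symmetric, and the claim follows.

**Restoring the other processes.** Write $\|u\|=\sum_{\mathbf x}\max_s|u(\mathbf x,s)|$. Then

$$\|u_r\|\le CV,\qquad\int_0^{t_\delta}\|\nabla_{x_i}u_r\|\,dr\le CV\sqrt{t_\delta}.\tag{12}$$

The first bound is immediate. For the second, the strong Markov property gives

$$\mathbb P_y\big(\xi(r)=\mathbf x,\ \sigma\le r,\ b=l\big)=\mathbb E_y\Big[\mathbf 1\{\sigma\le r,\,b=l\}\prod_{i=1}^3P_{r-\sigma}\big(x_i-\xi_i(\sigma)\big)\Big].$$

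By (2), the gradient of this kernel has $\ell^1$ norm at most $C\,\mathbb E[(r-\sigma)^{-1/2};\,\sigma<r]$. Its integral over $r\le t_\delta$ is at most $C\sqrt{t_\delta}$, whatever the law of $\sigma$. The kernel restricted to $\{\sigma>r\}$ is the free kernel minus these three, so it obeys the same bound.

Now apply the full generator to $[\![u_{t_\delta-r}]\!]$ at time $t+r$. By (3), unbiased hopping and copying cancel the explicit time derivative. What remains is the bias and the $\gamma$ and $\tau$ flips, which a particle at $x$ undergoes at rate at most $CL^{-2}(1+\rho_x^2)$. With $\mathcal F_t$ the history up to time $t$, (8) and (12) give

$$\begin{aligned}\mathbb E\,\Big|\mathbb E[H(t+t_\delta)\,|\,\mathcal F_t]-V^{-1}[\![u_{t_\delta}]\!](t)\Big|&\le\frac CV\int_0^{t_\delta}\Big(\epsilon\sum_i\|\nabla_{x_i}u_r\|+L^{-2}\|u_r\|\Big)dr\\&\le C\sqrt\delta.\end{aligned}\tag{13}$$

**Separation of time scales.** Fix $0<\eta<\delta/2$. The strong Markov property at the first meeting after time $\eta L^2$ gives

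$$\mathbb P\big(\xi_1,\xi_2\text{ meet during }[\eta L^2,L^2]\big)\le\frac{\int_{\eta L^2}^{2L^2}P_{2r}(0)\,dr}{\int_0^{L^2}P_{2r}(0)\,dr}\longrightarrow0.\tag{14}$$

Here the numerator is $O(L^{2-d})$. The denominator is at least $c$ for $d\ge3$, and at least $c\log L$ for $d=2$.

It follows that $\{\sigma>t_\delta\}$ has probability $p+o(1)$. By symmetry, each event $\{\sigma\le t_\delta,\,b=l\}$ has probability $(1-p)/3+o(1)$. Moreover, up to probability $o(1)$, all four events are decided by time $\eta L^2$.

The mean displacement of the walkers by that time is $O(\sqrt\eta L)$. By the Markov property and (2), the joint law of any one of these events and $\xi(t_\delta)$ is therefore within $C\sqrt{\eta/\delta}+o(1)$ of the product law in total variation. Sending $L\to\infty$ and then $\eta\to0$ in (11) yields

$$\Big\|u_{t_\delta}-p\,W(s)\sum_y\varphi(y/L)\prod_{i=1}^3P_{t_\delta}(x_i-y)\Big\|=o(V).$$

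We sum this over triples of particles and use (8). Allowing repeated particles in a triple changes the normalised sum by $O(\|P_{t_\delta}\|_\infty)$ in mean, and the unrestricted sum is $pH^\delta$. Thus, uniformly in $t\le TL^2$,

$$\mathbb E\,\big|V^{-1}[\![u_{t_\delta}]\!](t)-pH^\delta(t)\big|\to0.\tag{15}$$

**Time averaging.** Let $\Xi(t)=H(t+t_\delta)-\mathbb E[H(t+t_\delta)\,|\,\mathcal F_t]$. Its second moment is bounded by (8), and $\mathbb E[\Xi(t)\Xi(t')]=0$ when $|t-t'|\ge t_\delta$. Hence $L^{-2}\int_0^{\tilde tL^2}\Xi\,dt$ has mean square at most $C\delta$. Shifting the time integral of $H$ by $t_\delta$ costs $O(\delta)$ in mean. Together with (13) and (15), this proves (10).

Appendix B deduces (5) from (8)–(10), and Appendix C evaluates $p$.

### 4.4 Homogeneous solutions

Take $\tilde\gamma,\tilde\tau>0$. For uniform initial data of density $\rho_0$, Eq. (5) reduces to

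$$\partial_{\tilde t}m=m\Big[\frac{p\tilde\tau}4(\rho_0^2-m^2)-2\tilde\gamma\Big].$$

Magnetised stationary solutions exist only above the threshold

$$\rho_c=\frac{\rho_c^0}{\sqrt p},\qquad\rho_c^0=\Big(\frac{8\tilde\gamma}{\tilde\tau}\Big)^{1/2},$$

where $\rho_c^0$ is the value found in [6]. Theorem 1 gives

$$\rho_c\ge\rho_c^0\sqrt{1+3\lambda G_0}\quad(d\ge3),\qquad\rho_c=\rho_c^0\Big(1+\frac\kappa{2\pi D}\Big)^{3/2}\quad(d=2).$$

At any density, therefore, a uniform flock melts once pairwise alignment is made strong enough. In $d=2$ any fixed $\lambda>0$ gives $p=0$, and the hydrodynamic equations become linear. For $p>0$, the linear stability analysis of [6] carries over with $\tilde\tau$ replaced by $p\tilde\tau$.

The mechanism is visible in (11). A majority vote amplifies the magnetisation when it samples three independent spins. If two of them descend from the same spin through copying, the vote returns that spin, and on average nothing is gained.

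## 5 Two-body collisions alone

We now set $\tau=0$, take $\gamma,\lambda>0$ and drop the scaling (4). At fixed $N\ge2$ the labelled process is a finite irreducible Markov chain. Its unique stationary state is invariant under translations, under relabelling, and under reflection of the first axis combined with reversal of all spins. Expectations in this section refer to that state.

### 5.1 Exact stationary correlations

Let $\bar\rho=N/V$. For $k\in(2\pi/L)\Lambda$ define the structure factors

$$S_\rho(k)=\frac1V\mathbb E\Big|\sum_xe^{-ik\cdot x}\rho_x\Big|^2,\qquad S_m(k)=\frac1V\mathbb E\Big|\sum_xe^{-ik\cdot x}m_x\Big|^2.$$

With $v_k=2D\epsilon\sin k_1$, set

$$g_k=\frac{\omega_k}{\omega_k(\omega_k+2\gamma)+v_k^2},\qquad\frac1{\lambda_{\rm eff}}=\frac1\lambda+\frac1V\sum_{k\ne0}g_k,\qquad\Theta=\frac{\gamma V}{\lambda_{\rm eff}}.\tag{16}$$

**Theorem 2.** *For $\tau=0$, every $d\ge1$ and all values of the other parameters,*

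$$\mathbb E[M^2]=N+\frac{N(N-1)}{1+2\Theta}.\tag{17}$$

*For $k\ne0$,*

$$S_\rho(k)=\bar\rho+\frac{B\,g_k\,v_k^2}{2\omega_k(\omega_k+\gamma)},\qquad S_m(k)=S_\rho(k)+B\,g_k,\tag{18}$$

*where*

$$B=\frac{N(N-1)}{V^2}\Big(\frac1{\lambda_{\rm eff}}+\frac1{2\gamma V}\Big)^{-1}.$$

*Proof.* Put $z_j=e^{-ik\cdot X_j}$ and introduce

$$R_k=\frac1V\mathbb E\sum_{j\ne l}z_j\bar z_l,\qquad Q_k=\frac1V\mathbb E\sum_{j\ne l}s_js_lz_j\bar z_l,\qquad Y_k=\frac1V\,\mathrm{Im}\,\mathbb E\sum_{j\ne l}s_jz_j\bar z_l.$$

Then $S_\rho=\bar\rho+R_k$ and $S_m=\bar\rho+Q_k$. Hopping and random flips act on each particle separately, as

$$z_j\mapsto-\omega_kz_j-iv_ks_jz_j,\qquad s_jz_j\mapsto-(\omega_k+2\gamma)s_jz_j-iv_kz_j.$$

Copying leaves the density unchanged. It changes $m_x$ by $\pm2$, each sign at rate $\lambda n_x^+n_x^-$. It therefore contributes nothing to $\partial_tR_k$ or $\partial_tY_k$, and contributes $8\lambda q$ to $\partial_tQ_k$, where $q=\mathbb E[n_x^+n_x^-]$. Stationarity reads

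$$\begin{aligned}0&=-2\omega_kR_k+2v_kY_k,\\0&=-2(\omega_k+2\gamma)Q_k-2v_kY_k+8\lambda q,\\0&=-2(\omega_k+\gamma)Y_k+v_k(Q_k-R_k).\end{aligned}\tag{19}$$

For $k\neq0$ the solution is

$$Q_k-R_k=4\lambda q\,g_k,\qquad R_k=\frac{v_k^2\,(Q_k-R_k)}{2\omega_k(\omega_k+\gamma)}.$$

At $k=0$ we have $R_0=N(N-1)/V$ and $Q_0=2\lambda q/\gamma$.

It remains to find $q$. Since $\rho_x^2-m_x^2=4n_x^+n_x^-$, Parseval's identity gives

$$4Vq=\sum_k(R_k-Q_k)=\frac{N(N-1)}V-\frac{2\lambda q}\gamma-4\lambda q\sum_{k\ne0}g_k.$$

Hence $4\lambda q=B$, which proves (18). Equation (17) follows from $\mathbb E[M^2]=N+VQ_0$. ∎

The form of $\lambda_{\rm eff}$ is that of the bubble resummation for diffusion-limited reactions [20], here with an active propagator. In $d=1$ we have $g_k^{-1}=2\gamma+2D(1-\cos k)+2D\epsilon^2(1+\cos k)$. As $L\to\infty$ this gives

$$\frac1{\lambda_{\rm eff}}=\frac1\lambda+\frac1{2\sqrt{(\gamma+2D)(\gamma+2D\epsilon^2)}}.$$

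### 5.2 Absence of flocking

Because $v_k^2/\omega_k\le2D(1+\cos k_1)$, we have $g_k^{-1}\le2\gamma+4dD$. Thus $\lambda_{\rm eff}\le4\gamma+8dD$, however large $\lambda$ is.

Adding the first two equations of (19) gives $(\omega_k+2\gamma)Q_k+\omega_kR_k=B$. Since $R_k\geq0$ and $B\le\bar\rho^2\lambda_{\rm eff}$, it follows that

$$S_m(k)\le\bar\rho+\bar\rho^2\Big(2+\frac{4dD}\gamma\Big)\quad\text{for all }k,\qquad S_\rho(k)\le S_m(k)\quad\text{for }k\ne0.\tag{20}$$

This bound is independent of $L$, $\lambda$ and $\epsilon$. At fixed $\gamma$, $D$ and $\bar\rho$, the spatial average of $m$ or $\rho$ against any bounded weight therefore has variance $O(1/V)$. This excludes uniform flocks, flocks that reverse direction, macroscopic bands and periodic patterns.

The disordered state nevertheless carries long-range correlations. Take $L\to\infty$ at fixed density, and then $k\to0$ at angle $\vartheta$ to the propulsion axis. Equation (18) gives

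$$S_\rho\to\bar\rho+\frac{\bar\rho^2\lambda_{\rm eff}}{2\gamma}\,\frac{2D\epsilon^2\cos^2\vartheta}{\gamma+2D\epsilon^2\cos^2\vartheta}.$$

For $d\ge2$ and $\epsilon>0$ the limit depends on $\vartheta$, so the density correlation function is not absolutely summable. Such singularities are expected in anisotropic conservative dynamics [21]. Here the amplitude is exact.

### 5.3 Finite-size flocks

Along any sequence of parameters with $N\to\infty$, Eq. (17) shows that $M/N\to0$ in mean square if and only if $\Theta\to\infty$. Likewise $|M|/N\to1$ if and only if $\Theta\to0$. Since $\Theta$ does not involve $N$, no increase in density can produce order.

The parameter $\Theta$ increases with $\gamma$, so the condition $\Theta=1$ defines a noise threshold $\gamma_*$. At fixed $D,\lambda,\epsilon$ its order of magnitude is as follows.

| | $d=1$ | $d=2$ | $d\ge3$ |
|---|---|---|---|
| $\epsilon=0$ | $L^{-2}$ | $(L^2\log L)^{-1}$ | $L^{-d}$ |
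| $\epsilon>0$ | $L^{-1}$ | $L^{-2}$ | $L^{-d}$ |

The first row follows from $\Theta=\gamma V/\lambda+\sum_{k\ne0}\gamma/(2\gamma+\omega_k)$ and $\omega_k\asymp|k|^2$.

For the second row it suffices that $V^{-1}\sum_{k\ne0}g_k$ be bounded uniformly in $L$ and $\gamma$. Now $g_k^{-1}\ge\omega_k+v_k^2/\omega_k$. This is at least $4D\epsilon^2$ in $d=1$, at least $\max(\omega_k,2|v_k|)\ge c(|k_1|+k_2^2)$ in $d=2$, and at least $c|k|^2$ in $d\ge3$. In each case the normalised sum is bounded.

Self-propulsion thus raises the noise that a finite flock tolerates, by a factor of order $L$ in one dimension and $\log L$ in two.

Formula (17) also explains why Theorem 1 omits $d=1$. There, under (4) with $\lambda\ge c/L$, the parameter $\Theta$ stays bounded, so $M/N$ keeps fluctuations of order one.

In $d\ge3$ we can describe the whole transition.

**Theorem 3.** *Let $d\ge3$ and $\tau=0$, and fix $D,\lambda,\epsilon$. Let $L,N\to\infty$ at any relative speed, with $\gamma V\to\bar\gamma\in(0,\infty)$. Then the stationary law of $M/N$ converges to the law on $[-1,1]$ with density proportional to*

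$$(1-y^2)^{\Theta_\infty-1},\qquad\Theta_\infty=\bar\gamma\Big(\frac1\lambda+\int_k\frac{\omega_k}{\omega_k^2+v_k^2}\Big).$$

The proof is in Appendix D. The limit is bimodal for $\Theta_\infty<1$ and unimodal for $\Theta_\infty>1$. The noise-induced transition of well-mixed models [9] therefore occurs in the spatial, self-propelled system, at an exactly known noise level.

## 6 Conclusion

We have determined the effect of pair collisions in the collisional AIM without assuming that they are rare. On their own they give an exactly solvable model, which orders only when the noise is at most of order $\lambda_{\rm eff}/V$. Combined with three-body collisions, they weaken the aligning force by the factor $p$ and raise the threshold density by $p^{-1/2}$. The hydrodynamic equations of [6] are the case $p=1$, now proved in $d\ge2$ with their precise range of validity.

Theorem 1 concerns finite macroscopic times with $\gamma,\tau=O(L^{-2})$. It does not determine the stationary phase diagram at fixed microscopic $\tau>0$. The closure (3) uses on-site copying at a fixed rate per pair, so our results do not cover rules normalised by the local density, such as that of [8]. The analogue of Theorem 3 in one and two dimensions is also left open.

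## Appendix A: Estimates uniform in the two-body rate

### A.1 Moments

We compare each particle with a walker that always chooses its spin so as to approach a given target. Let $\chi_t$ solve

$$\partial_t\chi=D\Delta\chi+D\epsilon|\nabla\chi|,\qquad\chi_0=\delta_0.$$

Equivalently,

$$\chi_t=P_t+D\epsilon\int_0^tP_{t-r}*|\nabla\chi_r|\,dr,\tag{21}$$

so $\chi_t\ge0$. For either spin $s$ we have $(\partial_r+D\Delta+D\epsilon s\nabla)\chi_{t-r}\le0$.

Particles hop one at a time, and flips do not move them. For distinct labels, $\prod_a\chi_{t-r}(X_{j_a}(r)-x_a)$ is therefore a supermartingale in $r\in[0,t]$, whatever the flip rates. Summing over labels and averaging over the Poisson initial state bounds the left side of (8) by

$$\big(\|\rho_0^++\rho_0^-\|_\infty\,\|\chi_t\|_1\big)^\nu.$$

To bound $\|\chi_t\|_1$, let

$$J=D\epsilon\int_0^{(T+1)L^2}e^{-\zeta t/L^2}\|\nabla\chi_t\|_1\,dt.$$

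Taking the gradient of (21) and using (2) gives $J\le CD\epsilon L\,\zeta^{-1/2}(1+J)$. Since $D\epsilon L=v/2$, we may choose $\zeta$, independently of $L$, so that the prefactor is at most $1/2$. Then $J\le1$, and

$$\|\chi_t\|_1=1+D\epsilon\int_0^t\|\nabla\chi_r\|_1\,dr\le1+e^{\zeta(T+1)}.$$

This proves (8).

### A.2 Number of pair collisions

Let $w=\int_0^\infty e^{-t/L^2}P_{2t}\,dt$. Then

$$2D\Delta w=L^{-2}w-\delta_0,\qquad\|w\|_1=L^2,\qquad\|\nabla w\|_1\le CL.$$

Consider the nonnegative observable $U=\sum_{x,y}w(x-y)n_x^+n_y^-$. The contributions to $\mathcal LU$ are the following.

- Copying gives exactly $-2\lambda w(0)\sum_xn_x^+n_x^-$, since the terms linear in the jump cancel.
- Hopping gives $\sum_{x,y}(2D\Delta w+2D\epsilon\nabla w)(x-y)\,n_x^+n_y^-$, whose mean is at most $CV$ by (8).
- The $\gamma$ and $\tau$ flips give a term of mean at most $CL^{-2}\|w\|_1V=CV$, again by (8).

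Since $\mathbb E\,U(0)\le CVL^2$ and $U\ge0$, integration in time yields

$$\lambda\int_0^{TL^2}\mathbb E\sum_xn_x^+n_x^-\,dt\le\frac{CVL^2}{w(0)}.$$

By (2), $w(0)\ge c$ in $d\ge3$ and $w(0)\ge c\log L$ in $d=2$. This proves (9).

## Appendix B: Convergence to the hydrodynamic equations

Write $\langle m,\varphi\rangle=V^{-1}\sum_x\varphi(x/L)m_x$, and similarly for $\rho$. For smooth $\varphi$, Dynkin's formula in macroscopic time gives

$$\begin{aligned}\langle\rho,\varphi\rangle\Big|_0^{\tilde t}&=\int_0^{\tilde t}\big[D\langle\rho,\Delta\varphi\rangle+v\langle m,\partial_1\varphi\rangle\big]\,d\tilde t'+\mathcal E_\rho,\\\langle m,\varphi\rangle\Big|_0^{\tilde t}&=\int_0^{\tilde t}\big[D\langle m,\Delta\varphi\rangle+v\langle\rho,\partial_1\varphi\rangle-2\tilde\gamma\langle m,\varphi\rangle+\tilde\tau H\big]\,d\tilde t'+\mathcal E_m.\end{aligned}$$

Each $\mathcal E$ is a martingale plus a discretisation error $O(N/(VL))$. By (8), hopping and the $\gamma$ and $\tau$ flips contribute $O(1/V)$ to the martingale variance. Copying contributes at most $8\|\varphi\|_\infty^2V^{-2}$ times the left side of (9). By Doob's inequality, both errors vanish uniformly on $[0,T]$ in probability.

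The integrands have bounded second moments, so the integrals satisfy Kolmogorov's tightness criterion. The torus is compact and the total mass is conserved. The empirical measures of $n^\pm$ are therefore tight, and their limit points are continuous in time.

For any limit point and any continuous $\varphi\ge0$, (8) gives $\mathbb E\langle\rho,\varphi\rangle^\nu\le(K\int\varphi)^\nu$ for all $\nu$. Thus $\langle\rho,\varphi\rangle\le K\int\varphi$ almost surely, and the limit has densities with $|m|\le\rho\le K$.

At fixed $\delta$, the local central limit theorem shows that $H^\delta$ converges to the same expression in the limiting fields, smoothed by the continuum heat kernel. We use (10) and let $\delta\to0$. By dominated convergence, every limit point is a bounded weak solution of (5).

Finally, a bounded weak solution satisfies Duhamel's formula, as one sees by testing against Fourier modes. The supremum distance $f$ between two such solutions with the same data obeys

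$$f(\tilde t)\le C\int_0^{\tilde t}\big[1+(\tilde t-r)^{-1/2}\big]f(r)\,dr,$$

and hence vanishes. The limit is unique and deterministic, which proves the convergence in Theorem 1.

## Appendix C: The survival probability

### C.1 Three or more dimensions

Lift the walkers to $\mathbb Z^d$. With probability $1-O(\eta)$, none travels a distance $L/2$ before time $\eta L^2$, and until then collisions on $\Lambda$ and on $\mathbb Z^d$ coincide. Later collisions are negligible, by (14) on $\Lambda$ and by transience on $\mathbb Z^d$. Thus $\ell(L^2)$ converges in law to $\ell_\infty$, which lies in $(0,\infty)$ almost surely. This gives the formula for $p$, its strict monotonicity and its limiting values.

The collision time $\ell_{12}$ of one pair is exponentially distributed, with mean $G_0/2$. Jensen's inequality gives the lower bound in (6). Hölder's inequality gives $p\le\mathbb E\,e^{-6\lambda\ell_{12}}=(1+3\lambda G_0)^{-1}$.

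### C.2 Two dimensions

Let $\kappa<\infty$ and $\beta=\kappa/(2\pi D)$. We show that $2\lambda\ell(L^2)$ converges in law to $\beta$ times a Gamma variable of shape 3. For discrete-time walks on $\mathbb Z^2$, the corresponding statement follows from Lygkonis and Zygouras [14]. We include a proof for our setting.

Expanding the $\nu$th power gives

$$\frac{\mathbb E\,(2\lambda\ell(L^2))^\nu}{\nu!}=(2\lambda)^\nu\sum_{\pi_1,\dots,\pi_\nu}\int_{r_i>0,\ \sum r_i\le L^2}\mathbb P(\mathcal C)\,dr_1\cdots dr_\nu.$$

Each $\pi_i$ is one of the three pairs. The event $\mathcal C$ is that, for every $i$, pair $\pi_i$ coincides at time $r_1+\dots+r_i$.

By (2), $\mathbb P(\mathcal C)\le\prod_iC/(1+r_i)$. The region where some $r_i<1$ therefore contributes $O(\lambda)\to0$. Elsewhere put $r_i=L^{2\alpha_i}$. The same bound permits dominated convergence in $\alpha\in(0,1)^\nu$.

Fix distinct $\alpha_i$, and call $i$ a *record* if $\alpha_i>\alpha_j$ for all $j<i$. We claim that $\mathbb P(\mathcal C)\prod_i(8\pi Dr_i)$ tends to $1$ if the pair $\pi_i$ changes only at records, and to $0$ otherwise.

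Choose $\eta>0$ smaller than a third of every gap between the numbers $0,\alpha_1,\dots,\alpha_\nu,1$. Outside an event of probability smaller than any power of $L$, each walker moves less than $L^{\alpha_i+\eta}$ during the $i$th interval, for every $i$. We discard that event.

Suppose the pair changes only at records. Then pair $\pi_i$ starts the $i$th interval at separation either zero or $o(\sqrt{r_i})$. By the local central limit theorem, its conditional probability of coinciding at the end is $(1+o(1))/(8\pi Dr_i)$. This gives the first case.

Otherwise, let $i$ be the first change at a non-record, and let $j<i$ be the last record before it. Then $\pi_j=\dots=\pi_{i-1}$. For $\mathcal C$ to occur, the third walker must end the $j$th interval within $L^{\alpha_j-\eta}$ of the pair $\pi_j$. It moves independently of that pair during the interval, so by (2) this costs an extra factor $O(L^{-2\eta})$. The claim follows.

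There are $3^{\#\text{records}}$ admissible sequences of pairs. For independent uniform $\alpha_i$, the record indicators are independent with means $1/i$. Since $dr_i=2r_i\log L\,d\alpha_i$, we obtain

$$\frac{\mathbb E\,(2\lambda\ell(L^2))^\nu}{\nu!}\longrightarrow\beta^\nu\prod_{i=1}^\nu\Big(1+\frac2i\Big)=\beta^\nu\,\frac{(\nu+1)(\nu+2)}2.$$

These are the moments of the stated Gamma law, and they determine it. Hence $p=(1+\beta)^{-3}$. The case $\kappa=\infty$ follows because $p_L$ decreases with $\lambda_L$. This completes the proof of Theorem 1.

## Appendix D: Distribution of the order parameter

By (3) and exchangeability, any $\nu$ particles in the stationary $N$-particle system have the stationary law of the $\nu$-particle system. Thus $\mu_\nu=\mathbb E[s_1\cdots s_\nu]$ does not depend on $N\ge\nu$, and

$$\mathbb E(M/N)^\nu=\mu_\nu+O(\nu^2/N).$$

Odd moments vanish by symmetry. Fix an even $\nu\ge2$, work with $\nu$ particles, and set

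$$I=\mathbf 1\{s_1=+,\,s_2=-\}\,s_3\cdots s_\nu,\qquad A=\mathbb E\big[I\,\mathbf 1\{X_1=X_2\}\big].$$

Exchangeability gives $\mathbb E[I]=(\mu_{\nu-2}-\mu_\nu)/4$, where $\mu_0=1$. Stationarity of $s_1\cdots s_\nu$ gives

$$\gamma\mu_\nu=2\lambda(\nu-1)A.\tag{22}$$

The case $\nu=2$ shows that spin-changing copies within any given pair occur at mean rate $2\gamma\mu_2=O(1/V)$.

To find $A$, define the real function

$$\Gamma(x)=\frac1V\sum_{k\ne0}\frac{e^{ik\cdot x}}{2(\omega_k-iv_k)}.$$

When $(s_1,s_2)=(+,-)$, the separation $X_1-X_2$ has generator $2D\Delta+2D\epsilon\nabla$. This operator sends $\Gamma$ to $V^{-1}-\delta_0$.

For $d\ge3$ the function $\Gamma$ is uniformly bounded. Moreover,

$$\lim_{R\to\infty}\ \limsup_{L\to\infty}\ \sup_{|x|>R}|\Gamma(x)|=0.\tag{23}$$

To see this, split the sum with a smooth cutoff at $|k|\sim\eta$. The inner part is $O(\eta^{d-2})$. Summation by parts bounds the outer part by $C_\eta/|x|$.

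Stationarity of $\Gamma(X_1-X_2)\,I$ now gives

$$\big(1+2\lambda\Gamma(0)\big)A=\frac{\mu_{\nu-2}-\mu_\nu}{4V}+\mathcal R.\tag{24}$$

The remainder $\mathcal R$ collects the random flips and the copies within pairs other than $\{1,2\}$. These events have total mean rate $O(1/V)$, and each changes the observable by at most $2|\Gamma(X_1-X_2)|$.

We split them according to whether the distance between particles 1 and 2, measured transversely to the propulsion axis, exceeds $R$. If it does, they contribute at most $O(1/V)\sup_{|x|>R}|\Gamma(x)|$.

For the rest, note that transverse hopping ignores the spins. The transverse positions are therefore independent and uniform in the stationary state. In particular, the transverse separations of two different pairs are independent, even when the pairs share a particle. A copy requires zero separation, so these events contribute

$$O\big(\gamma R^{d-1}L^{1-d}+\lambda R^{d-1}L^{2-2d}\big)=o(1/V),$$

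because $2d-2>d$. Letting $L\to\infty$ and then $R\to\infty$, we obtain $V\mathcal R\to0$ from (23).

Finally, $2\Gamma(0)\to\int_k\omega_k/(\omega_k^2+v_k^2)$. Eliminating $A$ between (22) and (24) gives

$$(2\Theta_\infty+\nu-1)\,\mu_\nu=(\nu-1)\,\mu_{\nu-2}+o(1).$$

This is the recursion for the even moments of the density proportional to $(1-y^2)^{\Theta_\infty-1}$. Moments determine a law on $[-1,1]$, which proves Theorem 3.
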